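\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
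\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\title[Optimal syzygy degrees for homotopy groups of configuration spaces]{Optimal syzygy degrees for integral homotopy groups of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected manifold of dimension $d\geq3$. We compute the $i$-th $\FI$-homology of $\Hom(\pi_p\conf M,\Z)$ and $\Ext(\pi_p\conf M,\Z)$, in all cardinalities $n\geq i+5$, from the homotopy groups of punctured copies of $M$. In particular it vanishes for $n>i+\max\{k+2,4\}$, where $k=\lfloor (p-1)/(d-2)\rfloor$. We prove that this bound is attained for both modules, for all $i$ and for every $k\geq1$. The extremal manifolds are built from the stable homotopy classes $\beta_1$ and $\beta_2$. We also show that the higher $\FI$-homology vanishes entirely when the top cell of $M$ is inert, for instance when $\pi_1M$ is infinite.
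\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Dual homotopy groups and their $\FI$-homology}
An $\FI$-module is a functor from finite sets and injections to abelian groups \cite{CEF}. Its generators, relations and higher syzygies are recorded by the $\FI$-homology groups $\HH_i(V)$ of \cite{CE}, the left derived functors of
\[
\HH_0(V)_T=\coker\Big(\bigoplus_{S\subsetneq T}V_S\to V_T\Big).
\]
We write $t_iV$ for the largest cardinality in which $\HH_i(V)$ is nonzero, with $t_iV=-1$ if $\HH_i(V)=0$. We call $V$ \emph{acyclic} if $\HH_i(V)=0$ for all $i\geq1$.

Let $M$ be a connected topological manifold of dimension $d\geq3$, let $p\geq2$, and put
\[
k=\Big\lfloor\frac{p-1}{d-2}\Big\rfloor .
\]
Forgetting points of ordered configurations makes $\Hom(\pi_p\conf M,\Z)$ and $\Ext(\pi_p\conf M,\Z)$ into $\FI$-modules. Kupers and Miller \cite{KM} proved that they are finitely generated when $M$ is simply connected and of finite type. Gu\`es \cite[Theorem A]{Gues} gave explicit integral ranges for every $M$:
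\[
t_0\leq 2k+2,\qquad t_1\leq 2k+3 .
\]
His proof combines the Blakers--Massey theorem with Bahran's estimates for spectral sequences of $\FI$-modules \cite{Bah}. He also observes that $t_0\leq1$ and $t_1=-1$ when $k=0$. Our first theorem gives the best possible bounds for every other value of $k$, and for all syzygies.

\begin{thmalpha}\label{thmA}
Let $M$ be a connected topological manifold of dimension $d\geq3$, and let $V$ be $\Hom(\pi_p\conf M,\Z)$ or $\Ext(\pi_p\conf M,\Z)$.
\begin{enumerate}
\item For all $i\geq0$ we have $t_iV\leq i+\max\{k+2,4\}$.
\item For every $k\geq1$ and for each of the two duals, there are a closed simply connected smooth manifold $M$ and a degree $p$, giving this value of $k$, for which equality holds for all $i\geq0$.
\item In every dimension $d\geq3$, equality holds for all $i\geq 0$ for $\Hom(\pi_p\conf S^d,\Z)$, for infinitely many $p$.
\end{enumerate}
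\end{thmalpha}

So for each $k\geq2$ the optimal form of the bounds of \cite{Gues} is $t_0\leq k+2$ and $t_1\leq k+3$. The inequality comes from a computation of the $\FI$-homology groups themselves. For $s\geq-1$, let $Y_s$ be the complement in $M$ of $s+1$ points labelled $0,\dots,s$. Let $C_s\subseteq\pi_pY_s$ be the subgroup of classes which vanish when any one of the punctures $1,\dots,s$ is filled in. Filling in the puncture $0$ defines a differential $d_0\colon C_s\to C_{s-1}$.

\begin{thmalpha}\label{thmB}
Let $D$ be any additive contravariant endofunctor of abelian groups, and let $V=D\pi_p\conf M$. The complex $C$ vanishes in degrees $s>k$. There are homomorphisms
\[
\HH_0(V)_n\to\coker(DC_{n-3}\to DC_{n-2}),\qquad
\HH_i(V)_n\to H^{n-i-2}(DC)\quad(i\geq1).
\]
For each $i\geq0$ they are bijective when $n\geq i+5$ and surjective when $n=i+4$.

In particular, if the largest $s$ with $H^s(DC)\neq0$ is at least $2$, then $t_iV=i+s+2$ for all $i\geq1$. If $H^s(DC)=0$ for all $s\geq2$, then $t_iV\leq i+4$ for all $i\geq1$.
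\end{thmalpha}

Let $N$ be the complement of an open ball in $M$. We will see that $C$ depends only on the homotopy class of the boundary inclusion $S^{d-1}\to N$. Following \cite{HL,The}, call $M$ \emph{inert} if $\Omega N\to\Omega M$ has a right homotopy inverse. For such manifolds the linear bound on $t_1$ can be replaced by a vanishing statement.

\begin{thmalpha}\label{thmC}
If $M$ is inert, then for every $p$ and $D$ the module $V=D\pi_p\conf M$ is acyclic, and $t_0V\leq k+1$. This applies when $M$ is noncompact, when $\pi_1M$ is infinite, and when $M$ is a product of two manifolds of positive dimension.

For $d\in\{3,4\}$, the modules $\Hom(\pi_p\conf M,\Z)$ and $\Ext(\pi_p\conf M,\Z)$ are acyclic for all $p$ if and only if the universal cover of $M$ is not a closed manifold homotopy equivalent to $S^3$, $S^4$ or $\mathbb{CP}^2$.
\end{thmalpha}

\begin{rmk*}
The bounds of Theorem~\ref{thmA} are optimal as functions of $k$. The dimension of our extremal manifolds depends on $k$, and we do not determine the best bound for each individual pair $(d,p)$. Theorem~\ref{thmB} reduces that question, for values above $i+4$, to the cohomology of $DC$.
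\end{rmk*}

We keep from \cite{Gues} the view of $\FI$-homology through cubes and the use of the Blakers--Massey theorem. Instead of a spectral sequence, we use the fact that the Fadell--Neuwirth sequences split as soon as the base has three points. Splittings of these sequences after looping, under hypotheses on $M$, appear in \cite{CG,BT}. The images of $\pi_p\conf_nM$ in $\pi_pM$ were studied by Koschorke \cite{Kos}. The complex $C$ is a higher-dimensional relative of the Moore complexes of Brunnian braids of Berrick, Cohen, Wong and Wu \cite{BCWW}.

\subsection*{Outline}
Section~\ref{sec:FI} computes the $\FI$-homology of a functor defined on all maps of finite sets. Section~\ref{sec:conf} proves Theorems~\ref{thmB} and~\ref{thmC} and part (1) of Theorem~\ref{thmA}. The rest of the paper is about optimality. Section~\ref{sec:stable} constructs a finite spectrum with a rational endomorphism $h$ such that $h\otimes1-1\otimes h$ is induced by a map of spectra, although no tensor power of $h$ is. Section~\ref{sec:sharp} turns this spectrum into a manifold and $h$ into a nonzero class in $H^k(DC)$.

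\subsection*{Conventions}
Manifolds are connected, second countable and without boundary. We fix a chart $\mathbb R^d\subseteq M$ and base all configuration spaces at configurations in this chart. Since $\conf_S\mathbb R^d$ is simply connected, $\pi_p\conf_SM$ does not depend on this configuration, and is contravariant in $S$. A map is $n$-connected if its homotopy fibres are $(n-1)$-connected. The letter $\ell$ denotes a prime. An element of an abelian group $G$ is \emph{$\ell$-divisible modulo torsion} if it lies in $\ell G+G_{\rm tors}$.

\section{$\FI$-homology and Moore complexes}\label{sec:FI}

\subsection{Cubes}
Let $T$ be a finite set and let $U$ be a covariant functor from subsets of $T$ to abelian groups. Its Koszul complex $K(U)$ has
\[
K_i(U)=\bigoplus_{S\subseteq T,\ |T\sm S|=i}U_S,
\]
with differential the signed sum of the structure maps. If $U$ is the restriction of an $\FI$-module $V$, then $H_iK(U)=\HH_i(V)_T$ by \cite[Proposition 5.10]{CE}. If $T=T'\sqcup\{0\}$, then
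\begin{equation}\label{eq:cone}
K(U)=\operatorname{cone}\big(K(S\mapsto U_S)\to K(S\mapsto U_{S\cup0})\big),\qquad S\subseteq T'.
\end{equation}
This is the source of Gan's long exact sequence \cite{Gan}.

Call a contravariant cube $(A_S)_{S\subseteq T}$ \emph{split} if there are decompositions $A_S=\bigoplus_{J\subseteq S}A^J$ for which the structure maps are the projections. Then
\[
A^T=\bigcap_{j\in T}\ker(A_T\to A_{T\sm j}),
\]
and the homology of $K(DA)$ is $DA^T$, concentrated in degree $0$. A cube which extends to a functor on partially defined injections is split, since the partial identities act by commuting idempotents; compare \cite[Theorem 4.1.5]{CEF}.

\subsection{Functors on all finite sets}
Let $A$ be a contravariant functor from finite sets and \emph{all} maps to abelian groups. Put $[s]=\{0,\dots,s\}$, with $[-1]=\varnothing$, and
\[
C_s=\bigcap_{j=1}^s\ker\big(A_{[s]}\to A_{[s]\sm j}\big)\qquad(s\geq-1).
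\]
Set $C_s=0$ for $s<-1$. Deleting $0$ and renumbering gives the differential $d_0\colon C_s\to C_{s-1}$.

\begin{prop}\label{prop:moore}
Each $C_s$ is a direct summand of $A_{[s]}$. The $\FI$-module $W=DA$ satisfies
\[
\HH_0(W)_n\cong\coker(DC_{n-2}\to DC_{n-1}),\qquad \HH_i(W)_n\cong H^{n-i-1}(DC)\quad(i\geq1).
\]
\end{prop}

\begin{proof}
A partially defined injection $S\to S'$ extends to a map $S\cup0\to S'\cup0$, by sending the remaining elements to $0$. Hence the cube $S\mapsto A_{S\cup0}$, for $S\subseteq\{1,\dots,s\}$, is split, with top summand $C_s$. By \eqref{eq:cone} we get $\HH_i(W)_{s+1}\cong\HH_{i-1}(W)_s$ for $i\geq2$, and an exact sequence
\[
0\to\HH_1(W)_{s+1}\to\HH_0(W)_s\to DC_s\to\HH_0(W)_{s+1}\to0 .
\]
Also $\HH_0(W)_0=DC_{-1}$. The composite $DC_{s-1}\twoheadrightarrow\HH_0(W)_s\to DC_s$ is $Dd_0$, because both of its ends are quotients of values of $W$ and the middle map is induced by $\{1,\dots,s\}\subset[s]$. Therefore $\HH_0(W)_{s+1}=\coker(DC_{s-1}\to DC_s)$ and $\HH_1(W)_{s+1}=H^{s-1}(DC)$. The formula for $i\geq2$ follows by induction.
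\end{proof}

\section{Configuration spaces versus punctured manifolds}\label{sec:conf}

\subsection{Punctured manifolds}
Fix a closed ball $B$ in the chart and a base point $*\in\partial B$. Let $N=M\sm\mathring B$, and let $f\in\pi_{d-1}N$ be the class of $\partial B$. All finite sets will be realized as subsets of $\mathring B$.

For $s\in S$ let $\iota_s\in\pi_{d-1}(B\sm S)$ be the class of a small sphere around $s$. These classes give an equivalence $\bigvee_SS^{d-1}\simeq B\sm S$, and their sum is the class of $\partial B$. So, for $s_0\in S$, they give an equivalence
\begin{equation}\label{eq:wedge}
N\vee\bigvee_{S\sm s_0}S^{d-1}\xrightarrow{\ \simeq\ }M\sm S .
\end{equation}
Thus, for nonempty $S$, a pointed homotopy class $M\sm S\to Z$ amounts to a class $\varphi\colon N\to Z$ together with elements $z_s\in\pi_{d-1}Z$, $s\in S$, whose sum is $\varphi_*f$.

Given any map $\phi\colon S\to T$ with $T\neq\varnothing$, define $M\sm T\to M\sm S$ to be the inclusion on $N$ and to send $\iota_t$ to $\sum_{\phi(s)=t}\iota_s$. This is functorial in the pointed homotopy category, and for $S\subseteq T$ it is the inclusion. Proposition~\ref{prop:moore} therefore applies to
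\[
A_S=\pi_p(M\sm S).
\]
The resulting complex $C$ is the one in the introduction, and it depends only on $(N,f)$.

\begin{lemma}\label{lem:BM}
Let $Z$ be a connected pointed space and $U$ a $(d-2)$-connected one. The cube $S\mapsto\pi_p(Z\vee\bigvee_SU)$, for $S\subseteq T$, is split, and its top summand vanishes if $|T|>k$. In particular $C_s=0$ for $s>k$.
\end{lemma}

\begin{proof}
The inclusions and collapse maps split the cube, so its top summand is $\pi_p$ of the total homotopy fibre. The cube of collapse maps is strongly cocartesian and its edges are $(d-1)$-connected. By the Blakers--Massey theorem \cite[Theorem 2.3]{Goo}, its total fibre is $|T|(d-2)$-connected. If $|T|>k$ then $|T|(d-2)\geq p$. The last claim follows from \eqref{eq:wedge}.
\end{proof}

\subsection{Splitting the Fadell--Neuwirth sequences}
The fibre bundle $\conf_{S\cup*}M\to\conf_SM$ of \cite{FN} gives a complex
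\begin{equation}\label{eq:FN}
0\to\pi_p(M\sm S)\to\pi_p\conf_{S\cup*}M\to\pi_p\conf_SM\to0,
\end{equation}
which is natural for inclusions of sets $S$.

\begin{prop}\label{prop:split}
If $|S|\geq3$, then \eqref{eq:FN} is split exact for all $p\geq2$.
\end{prop}

\begin{proof}
It suffices to find a section of the last map for every $p\geq2$. There is a map from a Moore space $\Sigma Z$ to $\conf_SM$ inducing an isomorphism on $\pi_p$. So it suffices to lift every map $\Sigma Z\to\conf_SM$, where $Z$ is a CW complex.

View such a map as a homotopy $Z\times[0,1]\to\conf_SM$ which is constant at both ends. The evaluation map $\operatorname{Homeo}(M)\to\conf_SM$ has local sections, so the homotopy lifts to a family of isotopies starting at the identity. These end at homeomorphisms $\phi_z$ fixing $S$ pointwise. Carrying the point $*$ along the isotopies produces the desired lift, provided that
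\[
\delta\colon Z\to M\sm S,\qquad z\mapsto\phi_z(*),
\]
is nullhomotopic.

Fix $s\in S$, a small ball $B_s$ centred at $s$, and a unit vector $v$. A partition of unity gives a continuous function $\varepsilon\colon Z\to(0,\infty)$ such that $y(z)=s+\varepsilon(z)v$ and $\phi_z(y(z))$ both lie in $B_s\sm s$. The map $y$ takes values in a segment, so it is homotopic in $M\sm S$ to the constant map $*$. Hence $\delta$ is homotopic to $z\mapsto\phi_z(y(z))$. This shows that $\delta\simeq\iota_s\circ\delta_s$ for some $\delta_s\colon Z\to S^{d-1}$, and this holds for each $s\in S$.

Choose distinct $s_1,s_2,s_3\in S$. Let $\rho\colon M\sm S\to S^{d-1}$ be constant on $N$, of degree $1$ on $\iota_{s_1}$, of degree $-1$ on $\iota_{s_3}$, and of degree $0$ on the other $\iota_s$. Then
\[
\delta_{s_1}\simeq\rho\delta\simeq\rho\,\iota_{s_2}\delta_{s_2}\simeq *,
\]
so $\delta$ is nullhomotopic.
\end{proof}

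\begin{proof}[Proof of Theorem~\ref{thmB} and of Theorem~\ref{thmA}(1)]
Put $W=DA$ and let $T\subset\mathring B$ have $n-1$ elements. Applying $D$ to \eqref{eq:FN} gives complexes
\[
Q_S=[\,V_S\to V_{S\cup*}\to W_S\,],\qquad S\subseteq T,
\]
which we place in degrees $2,1,0$. By \eqref{eq:cone}, they define a chain map from the Koszul complex of $V$ at $T\cup*$ to that of $W$ at $T$. Its cone is the total complex of $K(Q)$.

By Proposition~\ref{prop:split}, $Q_S$ is exact for $|S|\geq3$. The other subsets contribute only to total degrees at least $|T|-2=n-3$. Hence
\begin{equation}\label{eq:compare}
\HH_i(V)_n\to\HH_i(W)_{n-1}
\end{equation}
is surjective for $i<n-3$ and bijective for $i+1<n-3$. Proposition~\ref{prop:moore} identifies the target, and Lemma~\ref{lem:BM} shows that it vanishes when $n-i-2>k$.
\end{proof}

\begin{rmk}
Let $d$ be even, $M=S^d$ and $p=k(d-2)+1$. By Hilton's theorem, $\pi_pY_s$ modulo torsion is the weight $k$ part of the free Lie ring on $\Z^{[s]}/(\sum_j\iota_j)$, for $s\geq0$. These groups $\Z^{[s]}/(\sum_j\iota_j)$ form a simplicial $K(\Z,1)$. So Theorem~\ref{thmB} expresses the syzygies of $\Hom(\pi_p\conf S^d,\Z)$ through the first page of the lower central series spectral sequence of $\Omega S^2$ \cite{Cur}.
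\end{rmk}

\begin{rmk}
If a discrete group $G$ acts on a manifold $M'$ by covering transformations, the orbit configuration spaces of $M'$ cover the configuration spaces of $M'/G$. The theorems applied to $M'/G$ therefore also describe the higher homotopy groups of the orbit configuration spaces considered in \cite{Gues}.
\end{rmk}

\subsection{Inert manifolds}
The analysis of homotopy fibres in the next proof is of the kind used in \cite{The}.

\begin{prop}\label{prop:inert}
If $M$ is inert, then $V=D\pi_p\conf M$ is acyclic and $t_0V\leq k+1$.
\end{prop}

\begin{proof}
We first check that \eqref{eq:FN} is split exact for all $S$. The case $S=\varnothing$ is trivial. For $|S|=1$, a section comes from the section of $\pi_p(M\sm*)\to\pi_pM$, by keeping the point $*$ fixed.

For $S=\{s,s'\}$, the case $|S|=1$ shows that
\[
\pi_p(M\sm s')\oplus\pi_p(M\sm s)\to\pi_p\conf_SM
\]
is a split surjection. Here the first summand moves only $s$, and the second moves only $s'$. Each summand lifts to $\pi_p\conf_{S\cup*}M$, because filling in one of two punctures has a homotopy section by \eqref{eq:wedge}. Together with Proposition~\ref{prop:split}, this shows that \eqref{eq:compare} is bijective for all $i$ and all $n\geq1$. Also $V_\varnothing=0$.

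Let $F_S$ and $F$ be the homotopy fibres of $M\sm S\to M$ and $N\to M$. Since the path fibration is trivial over $B$, we have a homotopy pushout, natural in $S$,
\[
F_S\simeq F\cup_{\partial B\times\Omega M}\big((B\sm S)\times\Omega M\big).
\]
The map $*\times\Omega M\to F$ is the connecting map of the fibration, and it is nullhomotopic because $M$ is inert. We obtain a map $\chi\colon\partial B\wedge(\Omega M)_+\to F$ and natural equivalences
\[
F_S\simeq F\cup_\chi\big((B\sm S)\wedge(\Omega M)_+\big).
\]
As $F_\varnothing$ is contractible, so is the cofibre of $\chi$. The source and target of $\chi$ are $(d-2)$-connected, hence simply connected, so $\chi$ is an equivalence.

It follows that $F_S\simeq\bigvee_SU$, where $U=S^{d-1}\wedge(\Omega M)_+$, compatibly with the collapse maps. The section $\pi_*M\to\pi_*N$ gives natural decompositions $A_S\cong\pi_pM\oplus\pi_p(\bigvee_SU)$. By Lemma~\ref{lem:BM}, $W$ is acyclic and $t_0W\leq k$.
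\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\widetilde N\subset\widetilde M$ be the universal covers. This inclusion is $(d-1)$-connected. If $\widetilde M$ is noncompact, its cohomology with any coefficients vanishes in degrees $\geq d$, and obstruction theory gives a homotopy section. Since $\pi_1N\cong\pi_1M$, the manifold $M$ is then inert.

If $M=M_1\times M_2$, then $N$ may be chosen to contain $M_1\vee M_2$, and $\Omega(M_1\vee M_2)\to\Omega M$ has a section. Finally, if $\widetilde M$ is closed and inert, then $M$ is inert, by \eqref{eq:wedge} applied to $\widetilde M$.

Now let $d\in\{3,4\}$. If $\widetilde M$ is closed and is not one of the three exceptions, it is a $4$-manifold with $b_2\geq2$. We use two results of Theriault \cite[Theorems 1.1 and 1.2]{The}:
\begin{itemize}
\item a closed simply connected manifold of dimension $>2$ which retracts onto $S^2$ up to homotopy is inert;
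\item a closed simply connected manifold is inert if a circle bundle over it with primitive Euler class has inert total space.
\end{itemize}
As in \cite{BT}, take such a circle bundle over $\widetilde M$. Its total space is a simply connected $5$-manifold with $H_2$ free of rank $b_2-1$. It is smoothable since $H^4(-;\Z/2)=0$. By \cite{Bar} it is a connected sum of $S^3$-bundles over $S^2$, so it retracts onto $S^2$. Thus $M$ is inert.

In the three exceptional cases take $p=3,4,5$ respectively. Then $\pi_pM=\Z$, and $\pi_pN\to\pi_pM$ is zero, since it factors through the finite group $\pi_p(\widetilde M\sm\mathrm{pt})$. So the second projection $\pi_p\conf_2M\to\Z$ vanishes on the kernel of the first, and the two are linearly dependent. For $V=\Hom(\pi_p\conf M,\Z)$ this gives
\[
\HH_1(V)_2=\ker(V_1\oplus V_1\to V_2)\neq0.\qedhere
\]
\end{proof}

\section{A construction in stable homotopy theory}\label{sec:stable}

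\subsection{The spectrum $X$}
Fix a prime $\ell\geq5$. Let $a=\beta_2$ and $b=\beta_1$ in the $\ell$-primary stable stems. We use only the following facts \cite[Theorem 9.4]{MRW}, \cite[Chapters 4 and 5]{Rav}. Both elements have Adams filtration exactly $2$, and their degrees are
\[
|b|=2\ell^2-2\ell-2,\qquad |a|=|b|+m,\qquad\text{where } m=2\ell^2-2 .
\]
For $r\geq2$ put $q=|a|+1-rm$, an odd integer. Define finite spectra
\[
P_0=S^0,\qquad P_j=S^{-jm}\cup_{\ell^2}e^{-jm+1}\quad(0<j<r),\qquad P_r=S^{-rm}\cup_{\ell^2}e^{-rm+1}\cup_ae^{q},
\]
where both cells of $P_r$ are attached to its bottom cell. Write $u_j$ for the bottom cell of $P_j$, write $v_j$ for the cell attached by $\ell^2$, and write $y$ for the $q$-cell of $P_r$.

Let $P=\bigvee_jP_j$. Let $x\colon\Sigma^{-m}P\to P$ be the inclusion $\Sigma^{-m}P_j\to P_{j+1}$ for $j<r$, and zero on $P_r$. Set
\[
\theta=ax-b\colon\Sigma^{|b|}P\to P,\qquad X=\operatorname{cofibre}(\theta).
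\]

For a finite spectrum $Z$, let $\End_g(Z)$ be the graded group of self-maps of $Z^{\wedge g}$. For $c\in\End_g(Z)$ put $\Alt(c)=\sum_{\sigma\in\Sigma_g}\sgn(\sigma)\,\sigma c\sigma^{-1}$. Call $c$ \emph{alternating} if $\sigma c\sigma^{-1}=\sgn(\sigma)c$ for all $\sigma$. The aim of this section is the following statement.

\begin{prop}\label{prop:c}
Let $1\leq g<\ell$.
\begin{enumerate}
\item There is an alternating $c\in\End_g(X)$ of degree $gq$ which is not $\ell$-divisible modulo torsion, but for which $\Alt(c\wedge1_X)$ is $\ell$-divisible modulo torsion.
\item For some $\nu\geq1$, with $X'=X\wedge\Sph/\ell^\nu$, there is an alternating $c'\in\End_g(X')$ of degree $gq$ and of order $\ell$ such that $\Alt(c'\wedge1_{X'})=0$.
\end{enumerate}
\end{prop}

\subsection{A map on the smash square}
For an endomorphism $h$, we write $h_i$ for its action on the $i$-th factor of a tensor power, with Koszul signs. The next proof rests on the identity $ax_0=b=ax_1$, in the manner of Isbell's zigzags \cite{Isb}.

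\begin{lemma}\label{lem:omega}
There is an endomorphism $h$ of $H_*(X;\Q)$ of degree $q$, with $h(u_0)=y$ and $h^2=0$, such that $h_0-h_1$ is induced by an $\ell$-local self-map of $X\wedge X$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the free $\ell$-local $E_\infty$-ring on two generators $a$ and $b$ of the degrees above. Grade it by $\Z^2$, giving these generators the weights $(1,0)$ and $(0,1)$. Define the \emph{excess} of a class or cell of weight $(i,j)$ and degree $n$ to be $n-i|a|-j|b|$.

There are $E_\infty$-maps $\mathcal F\to\Sph_{(\ell)}$, forgetting the weights, and $\mathcal F\to\mathcal O$, where $\mathcal O=\Z_{(\ell)}[a,b]$ is regarded as a dg ring with zero differential. The weight $(i,j)$ part of $\mathcal F$ is $(S^{i|a|+j|b|})_{h(\Sigma_i\times\Sigma_j)}$. The degrees $|a|$ and $|b|$ are even, and the groups $H_n(\Sigma_i;\Z_{(\ell)})$ and $\pi_n\Sph_{(\ell)}$ vanish for $0<n<2\ell-3$. So the fibre $I$ of $\mathcal F\to\mathcal O$ has homotopy only in excess $\geq2\ell-3\geq7$.

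The definition of $X$ makes sense in graded $\mathcal F$-modules, with $x$ of weight $(-1,1)$. It gives a module $X_{\mathcal F}$, with cells of excess $0$, $1$ and $2$, whose base change to $\Sph_{(\ell)}$ is $X_{(\ell)}$. Its base change $X_{\mathcal O}$ is the cone of $ax-b$ on the free $\mathcal O$-module with basis $u_j,v_j,y$ and differential $\partial v_j=\ell^2u_j$, $\partial y=au_r$.

The map $x$ extends to the cone. The canonical homotopy $\zeta$ of the cone satisfies $[\partial,\zeta]=ax-b$. Define $\mu(u_0)=y$, and let $\mu$ vanish on the other $u_j$, on the $v_j$ and on $y$. Then $\mu x=x\mu=0$, so $\mu$ extends to the cone as well. It satisfies $[\partial,\mu]=ax^r$ and $\mu^2=0$. On $X_{\mathcal O}\otimes_{\mathcal O}X_{\mathcal O}$ put
\[
\omega=\mu_0-\mu_1-(\zeta_0-\zeta_1)\sum_{i+j=r-1}x_0^ix_1^j .
\]
This map has weight $(1-r,r)$ and excess $1$. It is a chain map, because
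\[
[\partial,\omega]=ax_0^r-ax_1^r-a(x_0-x_1)\sum_{i+j=r-1}x_0^ix_1^j=0 .
\]
The obstruction to lifting $\omega$ to $X_{\mathcal F}\otimes_{\mathcal F}X_{\mathcal F}$ is a map from a module with cells of excess $\leq5$ to $X_{\mathcal F}\otimes_{\mathcal F}X_{\mathcal F}\otimes_{\mathcal F}\Sigma I$. The homotopy of the target lies in excess $\geq8$, so the obstruction vanishes. Base change now gives a self-map of $(X\wedge X)_{(\ell)}$.

The two composites $\mathcal F\to\Sph_{(\ell)}\to H\Q$ and $\mathcal F\to\mathcal O\to H\Q$ both kill $a$ and $b$, so they are homotopic. The effect of our map on rational homology is therefore obtained from $\omega$ by setting $a=b=0$ and tensoring with $\Q$. After doing so, $\mu$ and $\zeta$ are chain maps, and $x$ takes values in an acyclic subcomplex. Since $r\geq2$, only the terms $\mu_0-\mu_1$ act on homology. Take $h=\mu_*$.
\end{proof}

\subsection{A nonspherical homology class}
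\begin{lemma}\label{lem:notspherical}
For every $g\geq1$, the class $y^{\otimes g}\in H_{gq}(X^{\wedge g};\Q)$ is not in the image of $\pi_{gq}(X^{\wedge g})_{(\ell)}$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite spectrum whose mod $\ell$ cohomology is a trivial module over the Steenrod algebra $\mathcal A$. The $E_2$-page of its Adams spectral sequence is $\Ext_{\mathcal A}(\F_\ell,\F_\ell)\otimes H_*(Z;\F_\ell)$. Choose a homogeneous basis of $\Ext^2_{\mathcal A}(\F_\ell,\F_\ell)$ containing the classes which detect $a$ and $b$. Let $\partial_a$ and $\partial_b$ be their coefficients in the differential $d_2$ on the zero line, and put
\[
\partial=\partial_a+\partial_b\colon H_*(Z;\F_\ell)\to H_*(Z;\F_\ell).
\]
This inhomogeneous odd operator is natural in $Z$. It kills spherical classes and obeys the Leibniz rule on smash products. On the cofibre of $a$ or of $b$, it sends the top cell to a nonzero multiple of the bottom cell.

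Triviality of the Steenrod action passes to smash products, and to cofibres of maps of Adams filtration $\geq2$. So $\partial$ is defined on $P$, on $X$ and on the smash powers of $X$.

Put $\epsilon=|b|+1$. The cells of $X$ have dimensions congruent to $0$, $1$, $\epsilon$, $\epsilon+1$ or $2\epsilon$ modulo $m$. These five residues are distinct, and $\partial$ lowers residues by $\epsilon$. The homology of residue $0$ has basis $u_0,\dots,u_r$. We choose a basis $y,w_0,\dots,w_r$ in residue $\epsilon$ as follows.

For $j<r$, the restriction of $\theta$ to the bottom cell of $\Sigma^{|b|}P_j$ is $au_{j+1}-bu_j$. So the cofibre of
\[
(-b,a)\colon S^{|b|-jm}\to S^{-jm}\vee S^{-(j+1)m}
\]
maps to $X$, and we let $w_j$ be the image of its top cell. By naturality, $\partial w_j$ is a combination of $u_j$ and $u_{j+1}$ with both coefficients nonzero. For $j=r-1$ we let this map factor through the cofibre of $\Sigma^{|b|}P_{r-1}\to P_{r-1}\vee\Sigma^{-m}P_{r-1}$, which is rationally trivial. Then $w_{r-1}$ is the reduction of an integral torsion class.

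On $P_r$ the map $\theta$ is $-b$, which gives a map $\operatorname{cofibre}(b)\wedge P_r\to X$. Let $w_r$ and $y'$ be the images of the products of the top cell with $u_r$ and with $y$. The class $y'$ spans the homology of residue $2\epsilon$. We have $\partial^2=0$ on $\operatorname{cofibre}(b)$ and on $P_r$, hence on their smash product. So $\partial^2y'=0$. Finally $\partial y$ is a nonzero multiple of $u_r$.

By descending induction on $j$, there is a linear form $\psi$, supported in residue $0$, with $\psi(\partial y)=1$ and $\psi(\partial w_j)=0$ for all $j<r$. The form $\varphi=\psi\partial$ is supported in residue $\epsilon$, and $\varphi\partial=0$ because $\partial^2y'=0$. By the Leibniz rule,
\[
\varphi^{\otimes g}=\pm(\psi\otimes\varphi^{\otimes(g-1)})\circ\partial .
\]
Hence $\varphi^{\otimes g}$ kills spherical classes.

The only basis elements on which $\varphi$ can be nonzero are $y$, of degree $q$, and $w_r$, of degree $q-m$. So in degree $gq$ the form $\varphi^{\otimes g}$ equals $\varphi_q^{\otimes g}$, where $\varphi_q$ is the component of $\varphi$ in degree $q$. The group $H_q(X;\Z)$ is generated by $y$, of infinite order, and by the torsion class $w_{r-1}$. Thus $\varphi_q$ is the reduction of an integral cohomology class with value $1$ on $y$. Any class in $H_{gq}(X^{\wedge g};\Z_{(\ell)})$ with rational image $y^{\otimes g}$ therefore has value $\pm1$ under $\varphi^{\otimes g}$, and is not spherical.
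\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:c}]
The groups of self-maps are finitely generated. After tensoring with $\Q$ they become the endomorphisms of rational homology. As $q$ is odd, the operators $h_i$ anticommute, so $h_1\cdots h_g$ is alternating. It sends the spherical class $u_0^{\otimes g}$ to $\pm y^{\otimes g}$. By Lemma~\ref{lem:notspherical}, it is not induced by an $\ell$-local map.

Let $\alpha\geq1$ be the least integer for which $\ell^\alpha h_1\cdots h_g$ is so induced. Clear the denominators prime to $\ell$ and apply $\Alt$. Since $g<\ell$, we get an alternating integral map $c$ inducing $n\ell^\alpha h_1\cdots h_g$, with $n$ prime to $\ell$. By minimality of $\alpha$, the map $c$ is not $\ell$-divisible modulo torsion.

Give the extra smash factor the index $0$. Using $h_0^2=0$, we see that $\Alt(c\wedge1)$ induces
\[
n\ell^\alpha g!\sum_{j=0}^g(-1)^jh_0\cdots\widehat{h_j}\cdots h_g=n\ell^\alpha g!\prod_{j=1}^g(h_j-h_0).
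\]
Each factor $h_j-h_0$ is induced by an $\ell$-local map, by Lemma~\ref{lem:omega}. As $\alpha\geq1$, this proves (1).

For (2), write $\Alt(c\wedge1)=\ell z+\tau$, where $\tau$ has order $n'\ell^{\nu-1}$ with $n'$ prime to $\ell$. Let $T=\Sph/\ell^\nu$ and
\[
c'=n'\ell^{\nu-1}c\wedge1_{T^{\wedge g}} .
\]
This map is alternating. Since $\ell$ is odd, $\ell^\nu1_T=0$. So $\ell c'=0$ and $\Alt(c'\wedge1)=n'\ell^\nu z\wedge1=0$.

Suppose that $c'=0$. As $T$ is a retract of $T^{\wedge g}$, we get $n'\ell^{\nu-1}c\wedge1_T=0$. Restricting to the bottom cell of $T$ shows that $n'\ell^{\nu-1}c$ is divisible by $\ell^\nu$. Then $c$ is $\ell$-divisible modulo torsion, a contradiction.
\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

In this section $M$ is closed and simply connected, so all the groups involved are finitely generated. We put $e=d-2$.

\subsection{A criterion, and the cases $k=1,2$}
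\begin{lemma}\label{lem:criterion}
Let $k\geq2$ and $\xi\in C_k$.
\begin{enumerate}
\item Suppose that $d_0\xi$ is $\ell$-divisible modulo torsion in $\pi_pY_{k-1}$, and that $\xi$ is not so in $\pi_pY_k$. Then $t_i\Hom(\pi_p\conf M,\Z)=i+k+2$ for all $i\geq0$.
\item Suppose that $\xi$ has order $\ell$ and $d_0\xi=0$. Then $t_i\Ext(\pi_p\conf M,\Z)=i+k+2$ for all $i\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thmB} it is enough to show that $Dd_0\colon DC_{k-1}\to DC_k$ is not surjective. In case (1), evaluation at $\xi$ modulo $\ell$ is nonzero on $\Hom(C_k,\Z)$. It vanishes on the image of $Dd_0$, because $C_{k-1}$ is a summand of $\pi_pY_{k-1}$. In case (2), the surjection $\Ext(C_k,\Z)\to\Ext(\langle\xi\rangle,\Z)=\Z/\ell$ vanishes on the image of $Dd_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2) for $k\leq2$]
For $k=2$ take $M=S^4$, so that $Y_2\simeq S^3\vee S^3$ and $Y_1\simeq S^3$. For $\Hom$ take $p=5$ and the Whitehead product $\xi=[\iota_1,\iota_2]$. For $\Ext$ take $p=6$ and the composite of this product with the generator of $\pi_6S^5$. By Hilton's theorem these classes generate summands $\Z$ and $\Z/2$. Whitehead products vanish in $S^3$, so $d_0\xi=0$ in both cases, and Lemma~\ref{lem:criterion} applies.

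For $k=1$ take $V=\Hom(\pi_3\conf S^4,\Z)$ or $V=\Ext(\pi_8\conf S^6,\Z)$. Let $n_j$ be the rank of $V_j$ in the first case, and the length of its $3$-primary part in the second. We have $\conf_2S^d\simeq S^d$. The space $\conf_3S^d$ is equivalent to the unit tangent bundle of $S^d$, which for even $d$ is $S^{2d-1}$ away from $2$. Hence $n_j=0$ for $j\leq3$.

Proposition~\ref{prop:split} and $\pi_8S^5=\Z/24$ give $n_{j+1}-n_j=j-1$ for $j\geq3$. So $n_j=j(j-3)/2$ for $j\geq3$. For $n\geq4$, the Koszul complex in cardinality $n$ thus has Euler characteristic
\[
\pm\sum_j(-1)^j\binom njn_j=\pm\Big(\binom n2-n\Big)\neq0 .
\]
Its terms of degree $>n-4$ do not contribute, and its homology in degrees $<n-4$ vanishes by Theorem~\ref{thmA}(1). So $\HH_{n-4}(V)_n\neq0$, that is, $t_iV=i+4$ for all $i$.
\end{proof}

\subsection{Jacobson's Lie element, and spheres}
Let $\Lie(n)$ be the multilinear part of the free Lie ring on $y_1,\dots,y_n$. It is a direct summand of the multilinear part of the free associative ring. Let $\ell$ be an odd prime. Polarizing Jacobson's identity
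\[
\operatorname{ad}(y)^{\ell-1}z\equiv\sum_iy^izy^{\ell-1-i}\pmod\ell
\]
from \cite[Chapter V, \S7]{Jac} gives an element $J\in\Lie(\ell)$ with
\begin{equation}\label{eq:J}
J\equiv\sum_{\sigma\in\Sigma_\ell}y_{\sigma1}\cdots y_{\sigma\ell}\pmod\ell .
\end{equation}
In particular $\sigma J-J\in\ell\Lie(\ell)$ for all $\sigma$.

Evaluate $J$ on the $\ell$ commutators given by a partition of $\{1,\dots,2\ell\}$ into pairs, and sum over these partitions with signs. This gives $J'\in\Lie(2\ell)$ congruent modulo $\ell$ to $\sum_\sigma\sgn(\sigma)y_{\sigma1}\cdots y_{\sigma(2\ell)}$.

Let $z_i\colon Z_i\to\Omega Y$, for $1\leq i\leq n$, be maps out of suspensions. Their Samelson products are multilinear, and satisfy antisymmetry and the Jacobi identity up to permutation of smash factors \cite{Ark,Nei}. So each $\lambda\in\Lie(n)$ defines a class $\lambda(z)\colon Z_1\wedge\dots\wedge Z_n\to\Omega Y$. For $c\in\pi_*(Z_1\wedge\dots\wedge Z_n)$, the composite $\lambda(z)\circ c$ is additive in $\lambda$, in $c$ and in each $z_i$. If a permutation $\sigma$ only exchanges identical maps $z_i$, then
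\begin{equation}\label{eq:equiv}
(\sigma\lambda)(z)\circ\sigma c=\lambda(z)\circ c .
\end{equation}
The reduced diagonal of a suspension is null, so these products stabilize to commutators in the ring spectrum $\Sigma^\infty(\Omega Y)_+$.

From now on we regard $f$ and the $\iota_j$ as maps out of $S^e$ into loop spaces. After the puncture $0$ of $Y_k$ has been filled in, we have
\begin{equation}\label{eq:d0}
\iota_1=f-\iota_2-\dots-\iota_k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
Let $\ell$ be any odd prime. Take $(k,\lambda)=(\ell,J)$ if $d$ is odd, and $(k,\lambda)=(2\ell,J')$ if $d$ is even. Put $p=ke+1$ and $\xi=\lambda(\iota_1,\dots,\iota_k)\in C_k$. The Hurewicz image of $\xi$ in the tensor algebra $H_*(\Omega Y_k)$ is nonzero modulo $\ell$. So $\xi$ is not $\ell$-divisible modulo torsion.

For the sphere $f=0$. By \eqref{eq:d0}, $d_0\xi$ is a signed sum of values of $\lambda$ with a repeated argument. The transposition of the two repeated places acts by $(-1)^e$ on $S^{ke}$, and by $(-1)^{e+1}$ on $\lambda$ modulo $\ell$. By \eqref{eq:equiv}, twice each term is divisible by $\ell$. Hence so is $d_0\xi$, and Lemma~\ref{lem:criterion} applies.
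\end{proof}

\subsection{From spectra to manifolds}
Fix $\ell\geq5$, and let $Z$ be one of the spectra $X$, $X'$ of Proposition~\ref{prop:c}. We need an unstable Spanier--Whitehead duality for $Z$ in a dimension only slightly larger than $rm$. Put $L=|a|+|b|+2$. This number does not depend on $r$ or $\nu$.

\begin{lemma}\label{lem:unstable}
There are finite complexes $X_1,X_2$, an odd integer $e$ with $rm<e\leq rm+10L+4$, and a map $\kappa\colon S^e\to X_1\wedge X_2$ with the following properties. Both $X_i$ are simply connected suspensions of dimension at most $e-2$. The spectrum $\Sigma^\infty X_1$ is a suspension of $Z$, and $\kappa$ is stably a duality map.
\end{lemma}

\begin{proof}
The spectrum $Z$ is the cofibre of a map $\theta\colon\bigvee_{j=0}^rE_j\to\bigvee_{j=0}^rG_j$ sending $E_j$ into $G_j\vee G_{j+1}$, where $G_{r+1}=0$. The cells of $E_j$, $G_j$ and $G_{j+1}$ all have dimension within $L$ of $-jm$.

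Suspend the $E_j$ and $G_j$ by $n_1=rm+5L$. Suspend their duals by $n_2\in\{5L,5L+1\}$, chosen so that $n=n_1+n_2$ is even. Each piece, together with the pieces to which $\theta$ or its dual maps it, now has its cells in an interval of length $2L$ starting at $4L$ or above. By the Freudenthal theorem, the pieces and the maps are realized by finite complexes and actual maps
\[
\theta\colon E=\bigvee_jE_j\to G=\bigvee_jG_j,\qquad\theta^*\colon G^*=\bigvee_jG_j^*\to E^*=\bigvee_jE_j^* .
\]
The duality maps $S^n\to E_j\wedge E_j^*$ and $S^n\to G_j\wedge G_j^*$ also lie in the stable range. Adding them gives $\kappa_E\colon S^n\to E\wedge E^*$ and $\kappa_G\colon S^n\to G\wedge G^*$.

Both $(\theta\wedge1)\kappa_E$ and $(1\wedge\theta^*)\kappa_G$ factor through the wedge of the $G_i\wedge E_j^*$ with $i-j\in\{0,1\}$, and there they agree stably. The cells of this wedge have dimension within $2L$ of $n\geq10L$, so the two maps are homotopic. A homotopy between them, capped off by the cones on $\kappa_E$ and $\kappa_G$, is a map
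\[
S^{n+1}\to(CE\wedge E^*)\cup(G\wedge CG^*)\to\operatorname{cofibre}(\theta)\wedge\operatorname{cofibre}(\theta^*).
\]
Up to sign, slant product with this map is compatible with $\kappa_E$ and $\kappa_G$ in the two cofibre sequences. It is thus a duality map by the five lemma. Let $X_1$ and $X_2$ be the suspensions of the two cofibres, and let $e=n+3$.
\end{proof}

Put $R=X_1\wedge X_2$ and $N_0=\Sigma X_1\vee\Sigma X_2$. Let $w\colon R\to\Omega N_0$ be the Samelson product of the two inclusions.

\begin{prop}\label{prop:manifold}
There is a closed simply connected smooth manifold $M$ of dimension $d=e+2$ with an equivalence $N\simeq N_0$ under which $f=\pm w\kappa$.
\end{prop}

\begin{proof}
Let $M_0$ be obtained from $N_0$ by attaching a $d$-cell along the adjoint of $w\kappa$. The cofibre of the adjoint of $w$ is $\Sigma X_1\times\Sigma X_2$. So there is a map $M_0\to\Sigma X_1\times\Sigma X_2$ which is the identity on $N_0$ and induces $\pm\Sigma^2\kappa$ on the quotients by $N_0$.

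Over any field, cup products within $\widetilde H^*(\Sigma X_1)$ or within $\widetilde H^*(\Sigma X_2)$ therefore vanish in $M_0$. The cup product between these two summands is, up to sign, the perfect pairing defined by $\kappa$. Hence $M_0$ is a simply connected Poincar\'e complex. Its top cell splits off stably, since Whitehead products suspend to zero.

Browder's theorem \cite{Bro} states that a simply connected finite Poincar\'e complex of odd dimension $\geq5$ is equivalent to a closed smooth manifold, provided it carries a vector bundle whose Thom space has spherical top class. Applying it to the trivial bundle gives $M\simeq M_0$.

The pair $(M,N)$ is $(d-1)$-connected and $\dim N_0\leq d-3$, so $N_0\to M$ compresses into $N$. The resulting map $N_0\to N$ is a homology isomorphism of simply connected spaces. It identifies the infinite cyclic groups $\pi_d(M_0,N_0)$ and $\pi_d(M,N)$, and hence the attaching maps up to sign.
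\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{thmA}(2) for $k\geq3$]
Choose a prime $\ell>k$ and put $g=\ell-k$. Then $\ell\geq5$ and $g+1<\ell$. For $\Hom$, let $(Z,c)$ be the pair given by Proposition~\ref{prop:c}(1). For $\Ext$, let it be the pair given by Proposition~\ref{prop:c}(2). Let $M$ be the manifold of Proposition~\ref{prop:manifold}.

The duality identifies $\Sigma^\infty R$ with the $e$-fold suspension of the endomorphism spectrum of $Z$, and $\kappa$ with the identity of $Z$. So $c$ becomes a stable homotopy class
\[
c\in\pi^s_\rho(R^{\wedge g}),\qquad\rho=g(e+q).
\]
Since $e$ is odd, permuting the factors of $R$ corresponds to conjugation twisted by the sign. Thus $c$ is now $\Sigma_g$-invariant, and $\Alt(c\wedge1)$ corresponds, up to sign, to
\[
\bar c=\sum_{\sigma\in\Sigma_{g+1}}\sigma(c\wedge\kappa).
\]

We have $e+q\leq10L+|a|+5$ and $e>rm$. Fix $r$ so large that $\rho<e$. Also $\rho\geq0$, as $c\neq0$. Put $p=ke+\rho+1$, so that $\lfloor(p-1)/(d-2)\rfloor=k$.

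Because $p-1<(k+1)e\leq2(k-1)e$, the groups $\pi_{p-1}(R^{\wedge g}\wedge S^{ke})$ and $\pi_{p-1}(R^{\wedge(g+1)}\wedge S^{(k-1)e})$ are stable. We regard $c$ as an element of the first and $c\wedge\kappa$ as an element of the second. Writing $w^g$ for $g$ copies of $w$, define
\[
\xi=J(w^g,\iota_1,\dots,\iota_k)\circ c\in\pi_{p-1}\Omega Y_k=\pi_pY_k .
\]
It vanishes when any $\iota_j$ with $j\geq1$ is set to zero, so $\xi\in C_k$.

\emph{The class $\xi$ is nontrivial.} By \eqref{eq:wedge}, $Y_k\simeq\Sigma(X_1\vee X_2\vee S_1\vee\dots\vee S_k)$, where each $S_j$ is an $e$-sphere. The James splitting identifies $\Sigma^\infty(\Omega Y_k)_+$, as a homotopy ring spectrum, with the tensor algebra on these summands. Stabilize and project to the word $(X_1X_2)^gS_1\cdots S_k$. This gives a homomorphism
\[
\gamma\colon\pi_pY_k\to\pi^s_\rho(R^{\wedge g}).
\]
The map $w$ stabilizes to the commutator of $X_1$ and $X_2$. So only the $g!$ monomials of $J$ ending in $y_{g+1}\cdots y_\ell$ contribute to $\gamma(\xi)$, each by its coefficient times a permutation of $c$. By \eqref{eq:J} and the invariance of $c$, we get $\gamma(\xi)=nc$ with $n\equiv g!\not\equiv0\pmod\ell$. In the $\Hom$ case, $\xi$ is therefore not $\ell$-divisible modulo torsion. In the $\Ext$ case, it has order $\ell$.

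\emph{The boundary of $\xi$.} By \eqref{eq:d0} and $f=\pm w\kappa$,
\[
d_0\xi=\pm J(w^{g+1},\iota_2,\dots,\iota_k)\circ(c\wedge\kappa)-\sum_{j=2}^kJ(w^g,\iota_j,\iota_2,\dots,\iota_k)\circ c .
\]
Apply \eqref{eq:equiv} to the first term for every $\sigma\in\Sigma_{g+1}$, and add the results. Apply it to the $j$-th term of the sum for the transposition of the two copies of $\iota_j$, which acts on $c$ by $(-1)^e=-1$. Since $\sigma J-J\in\ell\Lie(\ell)$ for all $\sigma$, we obtain
\[
2(g+1)!\,d_0\xi=\pm2J(w^{g+1},\iota_2,\dots,\iota_k)\circ\bar c+\ell z .
\]
Here $z$ is a sum of composites of Samelson products with $c$ or with permutations of $c\wedge\kappa$. The integer $2(g+1)!$ is prime to $\ell$.

In the $\Hom$ case, $\bar c$ is $\ell$-divisible modulo torsion, and hence so is $d_0\xi$. In the $\Ext$ case, $\bar c=0$, and $\ell z=0$ because $\ell c=0$. As $\ell\,d_0\xi=0$ too, we get $d_0\xi=0$. In both cases Lemma~\ref{lem:criterion} gives $t_iV=i+k+2$ for all $i\geq0$.
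\end{proof}

\begin{thebibliography}{BCWW06}

\bibitem[Ark62]{Ark} M. Arkowitz, \emph{The generalized Whitehead product}, Pacific J. Math. 12 (1962), 7--23.

\bibitem[Bah25]{Bah} C. Bahran, \emph{Local degrees of FI-modules through spectral sequences}, arXiv:2509.23998.

\bibitem[Bar65]{Bar} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. 82 (1965), 365--385.

\bibitem[BCWW06]{BCWW} A. J. Berrick, F. R. Cohen, Y. L. Wong and J. Wu, \emph{Configurations, braids, and homotopy groups}, J. Amer. Math. Soc. 19 (2006), 265--326.

\bibitem[Bro72]{Bro} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem[BT14]{BT} P. Beben and S. Theriault, \emph{The loop space homotopy type of simply-connected four-manifolds and their generalizations}, Adv. Math. 262 (2014), 213--238.

\bibitem[CE17]{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), 2373--2418.

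\bibitem[CEF15]{CEF} T. Church, J. S. Ellenberg and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015), 1833--1910.

\bibitem[CG02]{CG} F. R. Cohen and S. Gitler, \emph{On loop spaces of configuration spaces}, Trans. Amer. Math. Soc. 354 (2002), 1705--1748.

\bibitem[Cur71]{Cur} E. B. Curtis, \emph{Simplicial homotopy theory}, Adv. Math. 6 (1971), 107--209.

\bibitem[FN62]{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962), 111--118.

\bibitem[Gan16]{Gan} W. L. Gan, \emph{A long exact sequence for homology of FI-modules}, New York J. Math. 22 (2016), 1487--1502.

\bibitem[Goo92]{Goo} T. G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory 5 (1992), 295--332.

\bibitem[Gu\`e25]{Gues} N. Gu\`es, \emph{Linear stable ranges for integral homotopy groups of configuration spaces}, arXiv preprint, 2025.

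\bibitem[HL87]{HL} S. Halperin and J.-M. Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987), 39--67.

\bibitem[Isb66]{Isb} J. R. Isbell, \emph{Epimorphisms and dominions}, Proceedings of the Conference on Categorical Algebra (La Jolla, 1965), Springer, 1966, 232--246.

\bibitem[Jac62]{Jac} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[KM18]{KM} A. Kupers and J. Miller, \emph{Representation stability for homotopy groups of configuration spaces}, J. Reine Angew. Math. 737 (2018), 217--253.

\bibitem[Kos06]{Kos} U. Koschorke, \emph{Coincidence free pairs of maps}, arXiv:math/0606023.

\bibitem[MRW77]{MRW} H. R. Miller, D. C. Ravenel and W. S. Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. 106 (1977), 469--516.

\bibitem[Nei10]{Nei} J. Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press, 2010.

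\bibitem[Rav86]{Rav} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

\bibitem[The24]{The} S. Theriault, \emph{Top cell attachment for a Poincar\'e Duality complex}, arXiv:2402.13775.

\end{thebibliography}
\end{document}
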